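# Closed Timelike Constant Mean Curvature Surfaces: Confinement, Escape and Regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the long-time behaviour of timelike surfaces of non-zero constant mean curvature (CMC) issuing from a closed spacelike curve in Lorentz–Minkowski 3-space, with no assumption of symmetry or smallness. Continued through its finite singularities, such a surface either stays within bounded distance of a timelike line or runs off to null infinity along every causal curve. The first case occurs exactly when the associated loop never leaves the Birkhoff big cell, and we characterize it by a positivity property of the monodromy of the initial curve. We also characterize the confined surfaces that never become singular. Their principal curvatures are real, and those with distinct principal curvatures and rotation index $n$ form an analytic submanifold of codimension $2n-1$ in the space of initial data. The case $n=1$ answers, in this dimension, a question of Wong on the stability of the cylinder.

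## 1. Introduction

Two lines of research lead to the problem treated here. The first concerns loop group constructions for non-compact groups. Dorfmeister, Inoguchi and Toda [6] obtained all timelike CMC surfaces in $\mathbb L^3$ from a Birkhoff factorization, and Brander and Svensson [4] used this to solve the Cauchy problem near a given curve. The factorization exists only on the big cell, and solutions can reach its boundary (compare [17]). In [5], Brander and Svensson showed that the surface has a finite singularity at one of the two largest small cells and blows up at the other. The spacelike case is treated in [2, 3]. These results are local, and do not say which initial data lead to the boundary.

The second concerns the evolution of closed curves. For zero mean curvature, Nguyen and Tian [13] proved that a singularity always forms; see also [14]. For non-zero mean curvature there are global examples, namely the round cylinder and de Sitter space. Wong [19] showed that a rotationally symmetric solution collapses, converges to the cylinder, or expands like de Sitter space, and he proved global existence near the expanding solutions. He left open whether the cylinder is orbitally stable under some non-trivial set of perturbations [19, Question 1]. We know of no earlier description of the global behaviour for general closed data.

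### 1.1. Results of this article

A closed spacelike curve, with timelike tangent planes prescribed along it, generates a generalized CMC surface that exists for all time. In Theorem 3.2 we prove that this surface has one of two futures. Either it is *confined* to a bounded neighbourhood of a timelike line, or it *escapes*, meaning that every causal curve on it goes to null infinity. It is confined if and only if the loop that generates it stays in the big cell of the untwisted loop group.

The alternative is decided by a linear ordinary differential equation along the initial curve. Its monodromy $M(\mu)$ determines a momentum vector $P$. A *Weyl function* is, roughly, an eigenline of $M(\mu)$ that maps the upper half-plane holomorphically to itself. Writing $q,r$ for the Hopf differentials, Theorems 3.2 and 4.2 give the correspondences

$$
\begin{aligned}
\text{confined}\ &\longleftrightarrow\ P\text{ is timelike and a Weyl function exists},\\
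\text{confined and immersed}\ &\longleftrightarrow\ \text{in addition, } q,r\ge0\text{ and it is of Stieltjes type.}
\end{aligned}
$$

In particular, a surface with non-real principal curvatures at a single point must become singular or escape. So must a surface issuing from a plane curve with an inflection.

In Theorem 5.1 we show that, when $q,r>0$, the second condition reduces locally to $2n-1$ independent analytic equations, where $n$ is the rotation index of the curve. For $n=1$ this gives a hypersurface through the cylinder. Theorem 6.1 shows that the cylinder is orbitally stable within that hypersurface, while all other nearby data become singular or escape. We do not treat higher dimensions, nor the finer asymptotics of escaping surfaces.

Several of the tools are borrowed. The monodromy and its closing conditions are used as for CMC tori [1, 8]. Lemma 3.5 is the Weyl–de Branges limit point argument for canonical systems [16], and Section 6 uses Levine's convexity method [10]. The link between instability and non-real double points, and the use of critical values as defining functions, come from work on the sine-Gordon and Schrödinger equations [7, 11]. The sign condition on $q,r$ is an analogue of McKean's breakdown theorem for the Camassa–Holm equation [12]. A related mechanism for cusps of strings in anti-de Sitter space is described in [18].

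**Notation:** $\mathbb H$ is the open upper half-plane and $\overline{\mathbb H}$ its closure in the Riemann sphere. For vectors in $\mathbb C^2$ we write $u\wedge v=\det(u,v)$ and $[\Psi]=\Psi_1/\Psi_2$. Matrices act on $[\Psi]$ as Möbius maps. A meromorphic function is *real* if it commutes with complex conjugation.

## 2. Background material

### 2.1. Spinors and generalized surfaces

As in [5], we take $\mathbb L^3=\mathfrak{sl}(2,\mathbb R)$ with $\langle X,Y\rangle=\frac12\operatorname{tr}XY$. For $\varphi\in\mathbb C^2$, let $\varphi^2$ denote the nilpotent matrix $v\mapsto(v\wedge\varphi)\varphi$. The future null vectors are the $\varphi^2$ with $\varphi$ real and non-zero. We use the time function $t(X)=X_{21}-X_{12}$, so that $t(\varphi^2)=|\varphi|^2$. For real $v\ne0$, the function $X\mapsto v\wedge Xv$ is a *null coordinate* of $\mathbb L^3$. It is positive on future timelike vectors.

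After a homothety the mean curvature is $2$. In future-directed null coordinates $(x,y)$, suitably ordered, the CMC equation is $f_{xy}=[f_y,f_x]$. With $f_x=\varphi^2$ and $f_y=\psi^2$ it becomes

$$\varphi_y=w\psi,\qquad \psi_x=w\varphi,\qquad w:=\varphi\wedge\psi. \tag{2.1}$$

Any real solution with $\varphi,\psi$ nowhere zero defines a *generalized surface* $f$, with induced metric $-w^2dx\,dy$. It is immersed exactly where $w\neq0$. The weakly regular generalized surfaces of [5] are locally of this form.

The Hopf differentials $q=\varphi_x\wedge\varphi$ and $r=\psi\wedge\psi_y$ satisfy $q_y=r_x=0$. Where $w\ne0$,

$$\varphi_x=\frac{w_x}{w}\varphi-\frac qw\psi,\qquad \psi_y=\frac{w_y}{w}\psi-\frac rw\varphi,\qquad(\log|w|)_{xy}=w^2-\frac{qr}{w^2}. \tag{2.2}$$

The second fundamental form is $q\,dx^2-2w^2dx\,dy+r\,dy^2$, and the principal curvatures are $2\pm2\sqrt{qr}/w^2$.

Let $a,b$ be continuous polar angles of $\varphi,\psi$, and put $\theta=b-a$. Then $w=|\varphi||\psi|\sin\theta$, and

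$$a_x=-q/|\varphi|^2,\qquad b_x=-|\varphi|^2\sin^2\theta,\qquad a_y=|\psi|^2\sin^2\theta. \tag{2.3}$$

Exchanging $x$ with $y$ and replacing $(\varphi,\psi)$ by $(R\psi,R\varphi)$, with $R$ a reflection, preserves (2.1) and exchanges $q$ with $r$.

### 2.2. Closed Cauchy data

Given a closed spacelike curve $f_0$ and timelike tangent planes along it, we can write $f_0'=\varphi^2-\psi^2$, where $\varphi^2$ and $\psi^2$ span the given plane. Accordingly, *closed data* are smooth maps $\varphi,\psi:\mathbb R\to\mathbb R^2$ with

$$w>0,\qquad(\varphi,\psi)(s+1)=\pm(\varphi,\psi)(s),\qquad\int_0^1(\varphi^2-\psi^2)\,ds=0 .$$

Over a period the angle $a$ decreases by $n\pi$, and the integer $n$ is the *rotation index*.

We prescribe the data along the *initial curve* $(x,y)=(s,-s)$ and solve (2.1) in $\Pi=\{x+y\ge0\}$. A subset of $\Pi$ is a *past set* if, with each point, it contains all points of $\Pi$ whose coordinates are no larger. By the local theory of semilinear hyperbolic systems, there is a largest relatively open past set $D$ carrying a smooth solution. Both $D$ and $f$ are invariant under translation by $(1,-1)$. Hence either $D=\Pi$, or $x+y$ is bounded on $D$. We normalize $f(0,0)=0$ and write $t$ for $t\circ f$.

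**Proposition 2.1.** *The spinors vanish nowhere on $D$, and $t$ is proper on $D/\mathbb Z(1,-1)$.*

*Proof.* By (2.1),

$$\big|(|\varphi|^2)_y\big|\le|\varphi|^2t_y,\qquad\big|(|\psi|^2)_x\big|\le|\psi|^2t_x. \tag{2.4}$$

So $|\varphi|$ and $|\psi|$ are bounded above and away from zero on each past set $\{t\le C\}$. The lower bound shows that $x+y$ is bounded on this set. The upper bound and the continuation criterion for semilinear systems show that it does not accumulate at a point of $\Pi\setminus D$. ∎

### 2.3. The extended frame and the monodromy

For $\mu\in\mathbb C^*$, equation (2.1) implies that the system

$$\Psi_x=(\mu-1)\varphi^2\Psi,\qquad\Psi_y=(1-\mu^{-1})\psi^2\Psi \tag{2.5}$$

is compatible. Its fundamental solution $G(p,\mu)$, with $G(0,\mu)=I$, is real and holomorphic in $\mu$, and has determinant $1$. It is an untwisted form of the extended frame, with $\mu=\lambda^2$. We have $G(p,1)=I$ and the Sym formula $\partial_\mu G(p,1)=f(p)$.

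For a solution $\Psi$, put $\alpha=\Psi\wedge\varphi$ and $\beta=\mu^{-1}\Psi\wedge\psi$. Direct calculation gives

$$\alpha_y=w\beta,\qquad\beta_x=w\alpha,\qquad\Big(\frac\alpha w\Big)_x=-\frac{\mu q\beta}{w^2},\qquad\Big(\frac\beta w\Big)_y=-\frac{r\alpha}{\mu w^2}, \tag{2.6}$$

the last two where $w\ne0$. It also gives

$$d\operatorname{Im}(\Psi_1\overline\Psi_2)=-(\operatorname{Im}\mu)\big(|\alpha|^2dx+|\beta|^2dy\big). \tag{2.7}$$

For $\mu\in\mathbb H$ we set $h=\operatorname{Im}(\Psi_1\overline\Psi_2)/\operatorname{Im}\mu$. Then $h>0$ if and only if $[\Psi]\in\mathbb H$, and $h$ is non-increasing towards the future.

The *transfer matrix* from $p_1$ to $p_2$ is $G(p_2)G(p_1)^{-1}$. Along an $x$-line it is entire in $\mu$. Along a $y$-line it is holomorphic on $\mathbb C^*\cup\{\infty\}$.

For $p=(x,y)\in D$, put $p'=(x,-x)$ and $p''=(-y,y)$. Let $X$, $Y$ and $\Phi$ be the transfer matrices from $p''$ to $p$, from $p'$ to $p$, and from $p''$ to $p'$. Then

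$$X=Y\Phi. \tag{2.8}$$

This is a Birkhoff factorization of the loop $\Phi$, which is determined by the data alone. It holds also at the finite singularities, where $w=0$.

Let $\Gamma$ and $\Gamma'$ be Jordan curves around $0$, with $\Gamma$ inside $\Gamma'$, and suppose that $\|\Phi\|=\|\Phi^{-1}\|\le K$ on both. For any factorization of the form (2.8), the maximum principle for $Y$ gives

$$\max_{\Gamma'}\|X\|\le K\max_{\Gamma}\|Y\|\le K^2\max_\Gamma\|X\|. \tag{2.9}$$

The *monodromy* $M_p(\mu)$ is the transfer matrix from $p$ to $p+(1,-1)$. Put $M=M_0$ and $\Delta=\operatorname{tr}M$. Eigenvectors of $M$ generate *Floquet solutions*, which satisfy $\Psi(p+(1,-1))=\rho\Psi(p)$ with $\rho+\rho^{-1}=\Delta$. Since the initial curve is closed,

$$M=I+(\mu-1)^2P+O\big((\mu-1)^3\big),\qquad P=\tfrac12\oint\big(f_x\,dx-f_y\,dy+[df,f]\big).$$

We call $P\in\mathbb L^3$ the *momentum*. It is timelike if and only if $\det P>0$.

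## 3. Confinement and escape

**Definition 3.1.** A *Weyl function* for closed data is a holomorphic map $m:\mathbb H\to\mathbb H$ such that $m(\mu)$ is a fixed point of $M(\mu)$, and such that $m_p(\mu):=G(p,\mu)\cdot m(\mu)$ lies in $\mathbb H$ for all $p$ on the initial curve.

This is a condition on the data alone.

**Theorem 3.2.** *For any closed data, the following are equivalent:*

1. *$D=\Pi$;*
2. *$f(D)$ lies within bounded Euclidean distance of a timelike line;*
3. *$P$ is timelike and the data have a Weyl function.*

*If they hold, then $P$ is future-pointing and the line can be taken to be $\mathbb RP$. If they fail, then along every future-inextendible causal curve in $D$ we have $t\to\infty$ while some null coordinate of $f$ stays bounded.*

We say that the surface is *confined* in the first case, and that it *escapes* in the second. The proof needs five lemmas.

### 3.1. At the big cell boundary

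**Lemma 3.3.** *Let $p_*\in\overline D\setminus D$. Then some null coordinate of $f$ is bounded on the part of $D$ in the past of $p_*$.*

*Proof.* Take $p_k\to p_*$ in $D$. Write (2.8) as $X_k=Y_k\Phi_k$, and put $c_k=\max_{|\mu|=1}\|X_k\|$. The $\Phi_k$ are locally bounded on $\mathbb C^*$, so by (2.9) the $X_k/c_k$ are locally bounded on $\mathbb C$. By Proposition 2.1, $\partial_\mu X_k(1)=f(p_k)-f(p_k'')$ tends to infinity. Hence $c_k\to\infty$.

Along a subsequence, therefore, $G(p_k)/c_k$ converges on $\mathbb C^*$ to a real holomorphic matrix $G_\infty\not\equiv0$ with $\det G_\infty=0$. Near $\mu=1$, choose a real holomorphic nowhere vanishing vector $v(\mu)$ with $G_\infty v=0$. Let $\Psi=Gv$.

Fix $\mu\in\mathbb H$ near $1$ with $G_\infty(\mu)\ne0$. The adjugate $G_\infty^{\rm adj}(\mu)$ has image $\mathbb Cv(\mu)$. Choose $u$ with $[u]\in\mathbb H$ and $G_\infty^{\rm adj}u\ne0$. The solution with initial value $G(p_k)^{-1}u/c_k$ has $h>0$ at $p_k$, and hence in the past of $p_k$. These initial values converge to $G_\infty^{\rm adj}u$. Thus $\Psi$ has $h\ge0$ in the past of $p_*$.

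Now let $\mu\to1$ vertically. Since $\Psi$ is real, $h$ has a finite limit, which is non-negative. By (2.7) the limit equals a constant minus $v(1)\wedge f\,v(1)$. This null coordinate is therefore bounded above. It is bounded below because it is non-decreasing towards the future. ∎

The normalized factors of a loop in the big cell depend continuously on the loop. So the fact that $c_k\to\infty$ shows that $\Phi(p_*)$ is outside the big cell. Condition (1) thus says precisely that $\Phi$ stays in the big cell on all of $\Pi$.

### 3.2. Data with a Weyl function

**Lemma 3.4.** *Suppose that $P$ is timelike and that $m$ is a Weyl function. Let $\mu_1,\dots,\mu_N$ be real points, possibly none, at which $M$ is elliptic. Then $m$ extends holomorphically to the union $\Omega$ of $\mathbb H$ with small discs about $1,\mu_1,\dots,\mu_N$, and $m_p(\Omega)\subset\mathbb H$ for all $p\in D$. For each compact $K\subset\Omega$:*

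1. *the sets $m_p(K)$ lie in a compact subset of $\mathbb H$ independent of $p$;*
2. *$G(p,\mu)$ is bounded for $p\in D$ and $\mu\in K\cap\mathbb R$.*

*Proof.* We first show that $m_p(\mathbb H)\subset\overline{\mathbb H}$. As $\mu$ approaches the boundary of $\mathbb H$, the spherical distance from $m_p(\mu)$ to $\overline{\mathbb H}$ tends to zero, locally uniformly in $p$. Near $\mathbb R\setminus\{0\}$ this holds because $G$ is real. Near $\infty$ it holds because $m_p=Y\cdot m_{p'}$ and $Y(\infty)$ is real. Near $0$ it holds because $m_p=X\cdot m_{p''}$ and $X(0)$ is real.

The poles of $S_p=(m_p-i)/(m_p+i)$ therefore stay in a compact subset of $\mathbb H$, locally uniformly in $p$. They are the zeros of $\Psi_1+i\Psi_2$, where $\Psi=G\cdot(m,1)^T$, so their number is independent of $p$. On the initial curve there are none. The maximum principle now gives $|S_p|\le1$.

At $\mu_j$ the eigenlines of $M$ are distinct and non-real. The same is true of $(M-I)/(\mu-1)^2$ at $\mu=1$. So $m$ extends to small discs about these points. For $p$ on the initial curve, $m_p$ maps these discs into $\mathbb H$, once they are small enough. For $\operatorname{Im}\mu\le0$, (2.7) shows that the condition $m_p(\mu)\in\mathbb H$ persists to the future.

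Thus $m_p(\Omega)\subset\overline{\mathbb H}$ and $m_p(1)=m(1)\in\mathbb H$. The open mapping theorem gives $m_p(\Omega)\subset\mathbb H$, and the Schwarz–Pick lemma gives (1). Item (2) follows because $SL(2,\mathbb R)$ acts properly on $\mathbb H$. ∎

### 3.3. On the big cell

In this subsection we assume that $D=\Pi$.

**Lemma 3.5.** *For each $\mu\in\mathbb H$ there is, up to scale, exactly one non-zero solution with $h\ge0$ on $D$. It is a Floquet solution, it has $h>0$, and $m=[\Psi(0)]$ is a Weyl function.*

*Proof.* Let $\Psi_k$ be the solution that equals $\psi$ at the point $(k,k)$. It has $h\ge0$ in the past of that point. Every point of $D$ lies in this past for large $k$. Hence any limit of the lines $\mathbb C\Psi_k$ has $h\geq0$ on $D$.

For such a solution, $\alpha$ and $\beta$ are square integrable along the diagonal $x=y$, by (2.7). Suppose there were two independent ones. Then $G^{-1}\varphi$ and $G^{-1}\psi$ would be square integrable along the diagonal. Since

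$$G^{-1}dG=(\mu-1)(G^{-1}\varphi)^2dx+(1-\mu^{-1})(G^{-1}\psi)^2dy,$$

$G$ would be bounded there. Then $|\varphi|^2+|\psi|^2$ would be integrable, contrary to Proposition 2.1.

Uniqueness implies the Floquet property. It also implies that the functions $[\Psi_k(0)]$, which form a normal family on $\mathbb H$, converge to $m$.

Finally, suppose that $h$ vanishes at a point. Then $\alpha=\beta=0$ in the future of that point, and so, by the Floquet property, for all large $x+y$. Uniqueness for the first two equations of (2.6) gives $\alpha=\beta=0$ on $D$. This is impossible, because $w>0$ on the initial curve. ∎

**Lemma 3.6.** *The function $q$ is not identically zero. If $\pm q>0$ somewhere, then $M(\mu)$ is elliptic for some real $\mu$ with $\pm\mu$ arbitrarily large.*

*Proof.* If $q\equiv0$, then $\varphi$ has constant direction on $x$-lines, so $f(1,0)$ is a multiple of $\varphi(0)^2$. But $f(1,0)=f(0,1)=\int_0^1\psi^2dy$. This vector can be a multiple of $\varphi(0)^2$ only if $w(0)=0$, which is excluded.

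Write $M=Y^{-1}X$, where $X$ is the transfer matrix from $(0,0)$ to $(1,0)$, and $Y$ is the one from $(1,-1)$ to $(1,0)$. For real $\mu$, the polar angle $\vartheta$ of a real solution satisfies

$$\vartheta_x=(\mu-1)|\varphi|^2\sin^2(a-\vartheta),\qquad\vartheta_y=(1-\mu^{-1})|\psi|^2\sin^2(b-\vartheta). \tag{3.1}$$

On an interval where $q\ne0$ we have $\varphi_{xx}=A\varphi_x+B\varphi$, and hence

$$\alpha_{xx}=A\alpha_x+\big(B-(\mu-1)q\big)\alpha.$$

If $\pm q>0$ there, Sturm's theorem shows that every solution has arbitrarily many zeros of $\alpha$ as $\mu\to\pm\infty$. At each of them $(\vartheta-a)_x=q/|\varphi|^2$. Since $\vartheta$ is monotone in $x$, the angle through which $X$ turns every vector tends to $\pm\infty$. The angle for $Y$ stays bounded.

The translation number of $M(\mu)$, lifted by (3.1), is thus a continuous function of $\mu$ that tends to $\pm\infty$. Whenever it is not a multiple of $\pi$, the matrix $M(\mu)$ is elliptic. ∎

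In particular $\Delta$ is not constant. Let $\rho(\mu)$ be the multiplier of the solution in Lemma 3.5, and put $\ell=\log|\rho|$. Near a real zero $\mu_0$ of $\Delta^2-4$ of order $k$, we have on $\mathbb H$

$$\log(\pm\rho)=c\,(\mu-\mu_0)^{k/2}\big(1+O(\mu-\mu_0)\big),\qquad c^2\in\mathbb R\setminus\{0\}. \tag{3.2}$$

Since $\Delta-2=-\det(M-I)$, we have $k\ge4$ at $\mu_0=1$. There $k=4$ with $c$ imaginary if and only if $P$ is timelike. In every case $\ell$ takes both signs near $1$.

At real points with $|\Delta|\le2$ we have $\ell\to0$. Across the other points of $\mathbb R\setminus\{0\}$, the multiplier $\rho$ continues as a real holomorphic function. So $\ell(\bar\mu)=\ell(\mu)$ extends $\ell$ to a continuous function on $\mathbb C^*$, harmonic where it is not zero.

**Lemma 3.7.** *Every point with $\ell<0$ is joined to $\infty$ by a path in $\{\ell<0\}$. Every point with $\ell>0$ is joined to $0$ by a path in $\{\ell>0\}$.*

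*Proof.* Let $p_1=(1,0)$ and $p_2=(0,1)$, so that $|\rho|^2=h(p_1)/h(p_2)$. The Schwarz–Pick lemma, applied to $m_{p_j}:\mathbb H\to\mathbb H$, gives

$$h(p_j)\ge c\,|\Psi(p_j)|^2/|\mu+i|^2$$

for some $c>0$. For $|\mu|\ge1$ the transfer matrices along the segment from $0$ to $p_2$ are bounded. Hence

$$h(p_1)\le h(0)=h(p_2)+\int_0^1|\beta|^2dy\le h(p_2)+C\,\frac{|\Psi(p_2)|^2}{|\mu|^2}\le C'h(p_2).$$

So $\ell$ is bounded above for $|\mu|\ge1$. The same argument along the segment from $0$ to $p_1$ shows that $\ell$ is bounded below for $|\mu|\le1$.

We conclude as in Iversen's theorem. Let $V$ be a component of $\{\ell<-j\}$, with $j\ge0$. On $V$ the function $\ell$ is harmonic, and it has boundary value $-j$ except at $0$ and $\infty$. The complement of $V$ has interior points. If $\ell$ were bounded on $V$, it would be constant, by the extended maximum principle [15, Theorem 3.6.9]. So $V$ contains a component of $\{\ell<-j-1\}$.

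The sets $\{\ell<-j\}$ leave every bounded set as $j\to\infty$. A nested sequence of components therefore gives the required path. The second statement is proved in the same way. ∎

*Proof of Theorem 3.2.*

*(1) implies (3):* Lemma 3.5 gives the Weyl function. Consider two short rays from $1$ into $\mathbb H$, with $\ell<0$ on the first and $\ell>0$ on the second. We claim that the second lies to the left of the first.

By Lemma 3.7, the first ray continues to $\infty$ within $\{\ell<0\}$, and the second continues to $0$ within $\{\ell>0\}$. By reflection, both paths can be taken in $\overline{\mathbb H}$. Remove from $\overline{\mathbb H}$ a half-disc about $1$ so small that it meets the paths only in the rays. If the negative ray were on the left, the endpoints of the two paths would alternate on the boundary of the remaining topological disc. The paths would then meet, which is impossible. This proves the claim.

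It follows that there cannot be three rays on which $\ell$ has alternating signs. By (3.2), such rays exist unless $k=4$ and $c$ is imaginary. So $P$ is timelike.

The claim also shows that $c=i|c|$. This number is the eigenvalue of $P$ on the line $m(1)\in\mathbb H$, and its sign says that $P$ is future-pointing.

*(3) implies (2):* By Lemma 3.4 and Cauchy's estimate, $\partial_\mu m_p(1)$ is bounded. The Sym formula gives $\partial_\mu m_p(1)=m'(1)+L(f(p))$, where

$$L(Z)=Z_{12}+(Z_{11}-Z_{22})\,m(1)-Z_{21}\,m(1)^2.$$

The kernel of the real linear map $L:\mathbb L^3\to\mathbb C$ is the infinitesimal stabilizer of $m(1)$, which is $\mathbb RP$. So $f$ stays within bounded distance of $\mathbb RP$.

*(2) implies (1):* If $D\ne\Pi$, every future-inextendible causal curve in $D$ converges to a point of $\overline D\setminus D$. Along it $t\to\infty$ by Proposition 2.1, while a null coordinate stays bounded by Lemma 3.3. This is the last assertion of the theorem, and it is incompatible with (2). ∎

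## 4. Confined surfaces without singularities

**Definition 4.1.** A Weyl function is of *Stieltjes type* if it extends to a real meromorphic function on $\mathbb C\setminus[0,\infty)$, and if for each $\mu<0$ the corresponding real Floquet solution has $\alpha\beta<0$ along the initial curve.

**Theorem 4.2.** *The surface generated by closed data is confined and immersed on all of $D$ if and only if $P$ is timelike, $q\ge0$, $r\ge0$, and the data have a Weyl function of Stieltjes type.*

In this case the principal curvatures are real, and the second fundamental form is positive on spacelike directions. So every section by a spacelike plane is locally strictly convex.

The main point is the necessity of the sign condition, for which we need two lemmas.

**Lemma 4.3.** *Suppose that $D=\Pi$ and that $M(\mu_1)$ is elliptic for some $\mu_1<0$. Then $\int_x^{x+1}|\varphi(\xi,y)|^2d\xi$ is bounded on $D$.*

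*Proof.* Take $\Omega$ as in Lemma 3.4, with discs about $1$ and $\mu_1$. Choose nested Jordan curves $\Gamma,\Gamma'$, symmetric in the real axis and surrounding $0$ and $1$. We require that they meet the real axis only inside the two discs, and that they avoid the zeros of $\Delta^2-4$.

On the upper halves of these curves, the eigenline $m_p$ of $M_p$ stays in a fixed compact subset of $\mathbb H$. Inside the discs, the second eigenline is $\overline{m_p(\bar\mu)}$, which lies in the lower half-plane. At any other point of the upper halves, the second Floquet solution has $h<0$ somewhere, by Lemma 3.5. It then has $h<0$ whenever $x+y$ is large, and by compactness this holds uniformly along the curves.

So for large $x+y$ the two eigenlines of $M_p$ are uniformly separated, while the eigenvalues do not depend on $p$. By reality and periodicity, $M_p$ is bounded on $\Gamma\cup\Gamma'$ for all $p\in D$.

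Let $X$ be the transfer matrix from $p$ to $p+(1,0)$. Then $X=YM_p$, where $Y$ is a transfer matrix along a $y$-line. Put $c_p=\max_\Gamma\|X\|$. By (2.9), $X/c_p$ is uniformly bounded inside $\Gamma'$. By Lemma 3.4, $X$ itself is uniformly bounded on a real interval about $1$.

If $c_p$ were unbounded, a limit of the $X/c_p$ would be a non-zero holomorphic function vanishing on that interval. So $c_p$ is bounded, and hence so is $\partial_\mu X(1)=\int_x^{x+1}\varphi^2d\xi$. ∎

**Lemma 4.4.** *If $D=\Pi$ and $w>0$ on $D$, then $q\ge0$ and $r\ge0$.*

*Proof.* By symmetry it is enough to consider $q$. We may take $0<\theta<\pi$.

First, $q$ is positive somewhere. Otherwise, by (2.3), $a$ is non-decreasing and $b$ is non-increasing along an $x$-line. Since $a<b$, the direction of $f_x$ converges to a null direction while $t\to\infty$. This contradicts confinement.

Suppose now that $q$ is also negative somewhere. By Lemma 3.6, $M(\mu)$ is elliptic for some negative $\mu$ of arbitrarily large modulus. Let $J$ be a compact interval of length at most $1$ on which $q>0$. Let $J_0=[x_1,x_3]$ lie in its interior, with midpoint $x_2$. By Lemma 4.3, $\int_J|\varphi|^2dx\le C_0$ for all large $y$. All constants below are independent of $y$.

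*Step 1: bounds on $w$.* Put $W=|\varphi|^2\sin^2\theta=w^2/|\psi|^2$ and

$$z=\cot\theta-\int_{x_1}^x|\varphi|^2d\xi.$$

By (2.3), $z_x=-q/W<0$. Suppose that $z(x_1)\ge2C_0$. On the part $J_-$ of $J$ to the left of $x_1$ we then have $\cot\theta\ge z/2$, and hence

$$|\varphi|^2=W(1+\cot^2\theta)\ge\frac{q\,z^2}{4|z_x|}.$$

The Cauchy–Schwarz inequality gives

$$\Big(\int_{J_-}\sqrt q\,dx\Big)^2\le4C_0\int_{J_-}\frac{|z_x|}{z^2}\,dx\le\frac{4C_0}{z(x_1)}.$$

So $z(x_1)$ is bounded above. In the same way, $z(x_3)$ is bounded below.

Thus $\int_{J_0}q/W$ is bounded, and so is $\int_{J_0}W\le C_0$. By Cauchy–Schwarz, the integrals of $W$ and of $q/W$ over each quarter of $J_0$ are then bounded away from zero. By (2.4), $|\psi|$ varies by a bounded factor along $J$. So there is $c_0>0$ such that

$$\int_{I}\frac q{w^2}\,dx\cdot\int_{I'}w^2\,dx\ge c_0 \tag{4.1}$$

for any two quarters $I,I'$ of $J_0$.

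*Step 2: a three-point inequality.* Fix $\mu\le-2/c_0$ with $M(\mu)$ elliptic. By (2.6), every real solution satisfies

$$(\beta_x/w^2)_x=|\mu|\,q\beta/w^2.$$

If $\beta\beta_x\ge0$ at $x_2$, then $|\beta|$ is non-decreasing on $[x_2,x_3]$. Integrating twice and using (4.1) gives $|\beta(x_3)|\ge2|\beta(x_2)|$. Otherwise the same holds with $x_1$ in place of $x_3$. In both cases

$$\beta(x_1,y)^2+\beta(x_3,y)^2\ge4\beta(x_2,y)^2. \tag{4.2}$$

*Step 3: the contradiction.* By Lemma 3.4, $G(\cdot,\mu)$ is bounded, so $\int_{J_0}\alpha^2dx$ is bounded in $y$. The form $\alpha^2dx+\beta^2dy$ is closed. The three integrals

$$B_j(y_1)=\int_{y_0}^{y_1}\beta(x_j,y)^2dy,\qquad j=1,2,3,$$

therefore differ by amounts bounded in $y_1$. Now (4.2) gives $2B_2+O(1)\ge4B_2$, so $B_2$ is bounded.

This holds for every real solution. Since $G$ is bounded, it follows that $\int^\infty|\psi(x_2,y)|^2dy<\infty$, contrary to Proposition 2.1. ∎

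*Proof of Theorem 4.2.*

*Necessity:* By Theorem 3.2 and Lemma 4.4, it remains to show that the Weyl function is of Stieltjes type. For $\mu\in\mathbb H$, (2.6) gives

$$d\,\frac{\operatorname{Im}(\beta\bar\alpha)}{w}=\frac{\operatorname{Im}\mu}{w^2}\Big(q|\beta|^2dx+\frac{r|\alpha|^2}{|\mu|^2}\,dy\Big).$$

The solutions $\Psi_k$ in the proof of Lemma 3.5 have $\beta=0$ at $(k,k)$. Hence $\operatorname{Im}(\beta\bar\alpha)\le0$ in the past of that point, and so on all of $D$ for the limiting solution.

Put $\zeta=-\beta/\alpha$. Then $\operatorname{Im}\zeta\ge0$, and also

$$|\alpha|^2\operatorname{Im}(\mu\zeta)=w\,h\operatorname{Im}\mu>0.$$

We use the following characterization of Stieltjes functions [9]. If $\zeta\not\equiv0$ is holomorphic on $\mathbb H$, and both $\zeta$ and $\mu\zeta$ have non-negative imaginary part, then $\zeta$ extends holomorphically to $\mathbb C\setminus[0,\infty)$ and is positive on the negative axis. Since $w\Psi=-\alpha(\mu\zeta\varphi+\psi)$, this is the required property.

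*Sufficiency:* The surface is confined by Theorem 3.2. For $\mu<0$, let $\vartheta(p,\mu)$ be a continuous polar angle of the real Floquet solution. On the initial curve, the condition $\alpha\beta<0$ allows us to choose

$$b-\pi<\vartheta<a.$$

By Lemma 3.4, $m_p=\cot\vartheta$ maps $\mathbb H$ to $\mathbb H$. So $\vartheta$ is strictly decreasing in $\mu$ at every point of $D$.

Compare (3.1) with (2.3). The function $a$ solves the $y$-equation for $\mu=\infty$, and $b-\pi$ solves the $x$-equation for $\mu=0$. Following the two null lines from the initial curve to $p$, the comparison principle gives

$$a(p)\ge\lim_{\mu\to-\infty}\vartheta(p,\mu)>\lim_{\mu\to0^-}\vartheta(p,\mu)\ge b(p)-\pi .$$

Thus $\theta<\pi$. Since $q\ge0$, we also have $\theta_x\ge-|\varphi|^2\sin^2\theta$, so $\theta$ never reaches $0$. Hence $w>0$ on $D$. ∎

## 5. The manifold of regular confined surfaces

Let $\mathcal X_n$ be the set of closed data with rotation index $n$ and with $q,r>0$, in the $C^2$ topology. By (2.3), necessarily $n\ge1$. Let $\mathcal S_n\subset\mathcal X_n$ consist of the data whose surface is confined and immersed. The object of this section is the following theorem.

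**Theorem 5.1.** *The set $\mathcal S_n$ is a real analytic submanifold of codimension $2n-1$. That is, near each of its points it is the zero set of a real analytic map from $\mathcal X_n$ to $\mathbb R^{2n-1}$ with surjective differential.*

### 5.1. The zeros of the discriminant

We first show that the conditions of Theorem 4.2 hold automatically near $\mu=0$ and $\mu=\infty$.

**Lemma 5.2.** *Every point of $\mathcal X_n$ has a neighbourhood, and a number $R$, with the following property. For data in the neighbourhood, $p$ on the initial curve, and $\mu\in\mathbb H$ with $|\mu|\ge R$ or $|\mu|\le1/R$, the matrix $M_p(\mu)$ has exactly one fixed point in $\mathbb H$. Its multiplier has $|\rho|<1$ in the first case and $|\rho|>1$ in the second. This eigenline continues across the negative axis, where it is real and has $\alpha\beta<0$.*

*Proof.* Along the initial curve, (2.6) gives

$$\alpha'=\frac{w_x}w\alpha-\Big(w+\frac{\mu q}w\Big)\beta,\qquad\beta'=\Big(w+\frac r{\mu w}\Big)\alpha-\frac{w_y}w\beta. \tag{5.1}$$

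Let $|\mu|$ be large, and use $L^2$ norms over one period. The function $U=\mu^{-1}\big(\int(w_x/w)\alpha\,ds-\alpha\big)$ satisfies

$$\|U\|\le C\|\alpha\|/|\mu|,\qquad\|\beta\|\le C\|U'\|,\qquad\|U''\|\le C(\|\alpha\|+\|\beta\|).$$

The interpolation inequality $\|U'\|\le\delta\|U''\|+C_\delta\|U\|$ then gives $\|\beta\|\le\frac12\|\alpha\|$ for $|\mu|\ge R$.

By (2.7), $h$ strictly decreases over a period for every non-zero solution. So $M_p^{-1}$ maps $\overline{\mathbb H}$ into $\mathbb H$. It has exactly one fixed point there, and for that point $|\rho|<1$.

For $\mu\le-R$, both off-diagonal coefficients in (5.1) are positive, after enlarging $R$. The backward flow therefore maps the cone $\{\alpha\ge0\ge\beta\}$ strictly into itself. By the Perron–Frobenius theorem, the multipliers are real with distinct moduli, and the eigenline with $|\rho|<1$ lies inside the cone.

For small $|\mu|$, exchange the roles of $\alpha$ and $\beta$ and reverse the direction of the flow. ∎

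**Lemma 5.3.** *For data in $\mathcal S_n$, the zeros of $\Delta^2-4$ are as follows.*

1. *There is one zero $\mu_0$ on the negative axis, and there are $n-1$ zeros $\mu_1,\dots,\mu_{n-1}$ in $\mathbb H$. All of these are double.*
2. *A positive zero other than $1$ is simple or double. At a double one, $M=\pm I$ and $\partial_\mu M$ is timelike.*

*Proof.* By Lemma 5.2, $\ell<0$ on $\mathbb H$ near $\infty$, and $\ell>0$ on $\mathbb H$ near $0$. The paths of Lemma 3.7 can be reflected into $\overline{\mathbb H}$ and pushed off the real axis. Hence $\{\ell<0\}\cap\mathbb H$ and $\{\ell>0\}\cap\mathbb H$ are both connected.

By the Jordan curve theorem, four sectors of alternating sign cannot then meet at a point. So $\ell$ has no critical point on $Z=\{\ell=0\}\cap\mathbb H$. By the maximum principle, $Z$ contains no closed curve. Its closure is compact in $\mathbb C^*$, and $\log\rho$ has a Puiseux expansion at each non-zero real point. Thus $Z$ is a finite union of disjoint arcs with real endpoints.

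Since $\mathbb H\setminus Z$ has two components, there is exactly one arc, and it separates $0$ from $\infty$. By (3.2) one of its ends is $1$. The other end $\mu_0$ is therefore negative.

*Item (1):* For $\mu\notin[0,\infty)$, and for $\mu$ near $1$, the function $\alpha$ of the Weyl solution has no zeros on the initial curve. Put

$$\kappa(\mu)=\int_0^1\frac{\alpha'}{\alpha}\,ds.$$

Then $e^\kappa=(-1)^n\rho$, so $\operatorname{Re}\kappa=\ell$ and $\Delta^2-4=4\sinh^2\kappa$.

On the negative axis $\kappa$ is real, and a zero of order $k$ there would be the endpoint of $k$ arcs. So $\mu_0$ is its only negative zero, and that zero is simple. At $\mu=1$ the vector $\Psi$ is constant with $[\Psi]\in\mathbb H$, so the limit of $\kappa$ from $\mathbb H$ is $in\pi$.

Along $Z$ we have $\kappa'\ne0$, so $\operatorname{Im}\kappa$ runs strictly monotonically from $n\pi$ to $0$. It passes through a multiple of $\pi$ at exactly $n-1$ interior points. This proves (1).

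*Item (2):* No arc ends at such a zero $\nu$. In (3.2), therefore, either $k=1$, or $k=2$ and $c$ is imaginary.

In the second case $m$ is meromorphic near $\nu$, and after a rotation we may assume that $m(\nu)\neq\infty$. The other eigenline is $m^*(\mu)=\overline{m(\bar\mu)}$, and

$$\rho-\rho^{-1}=M_{21}(m-m^*).$$

The left side has a simple zero at $\nu$. If $m(\nu)$ were real, then $m'(\nu)$ would be real too, because $m(\mathbb H)\subset\mathbb H$. The right side would then have a double zero. So $m(\nu)\in\mathbb H$.

A real matrix with eigenvalue $\pm1$ on a non-real line equals $\pm I$. Finally, $\partial_\mu M(\nu)$ has the non-zero imaginary eigenvalues $\pm c$, so it is timelike. ∎

### 5.2. Proof of Theorem 5.1

Fix $\omega_0\in\mathcal S_n$, with Weyl function $m$ and with points $\mu_j$ as in Lemma 5.3. After a rotation, $m(\mu_0)\neq\infty$. For data $\omega$ near $\omega_0$, put

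$$g_\omega(z,\mu)=\begin{pmatrix}z\\1\end{pmatrix}\wedge M_\omega(\mu)\begin{pmatrix}z\\1\end{pmatrix}.$$

Its zeros are the eigenlines of $M_\omega$.

On the graph of $m$ we have $g_{\omega_0}=0$ and $\partial_zg_{\omega_0}=\rho-\rho^{-1}$, and the latter has a simple zero at $\mu_j$. So $(m(\mu_j),\mu_j)$ is a non-degenerate critical point of $g_{\omega_0}$, with critical value zero. Let $F_j(\omega)$ be the value of $g_\omega$ at its nearby critical point. It depends analytically on $(\varphi,\psi)$, and $F_0$ is real. We obtain a map

$$F=(F_0,\dots,F_{n-1})\ \text{ with values in }\ \mathbb R\times\mathbb C^{n-1}.$$

*Step 1: $F$ vanishes on $\mathcal S_n$.* Let $\omega\to\omega_0$ within $\mathcal S_n$. The solution depends continuously on the data on compact subsets of $\Pi$. By the uniqueness in Lemma 3.5, the Weyl functions $m_\omega$ converge to $m$ on $\mathbb H$. Stieltjes functions form a normal family on the slit plane, so the convergence holds near $\mu_0$ as well.

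By Hurwitz's theorem, $\partial_zg_\omega(m_\omega(\mu),\mu)$ has a zero near each $\mu_j$. Since $g_\omega$ vanishes on the graph of $m_\omega$, this zero is a critical point with value zero. Thus $F_j(\omega)=0$.

*Step 2: nearby zeros of $F$ lie in $\mathcal S_n$.* Suppose that $F(\omega)=0$. Lemma 5.2 provides the required eigenline near $0$ and $\infty$. We construct it near each point of the remaining compact half-annulus in $\overline{\mathbb H}$. Each construction is uniform in the base point on the initial curve.

(a) Where $\Delta^2\neq4$, the eigenline $m$ is simple, and it persists as a holomorphic function. At $\mu=1$ the same is true, using $(M-I)/(\mu-1)^2$. At $\mu_j$, the Morse lemma with parameters and the equation $F_j=0$ show that $\{g_\omega=0\}$ has two smooth branches. One of them is a graph close to that of $m$.

At any of these points where $m\in\mathbb H$, the perturbed eigenline also lies in $\mathbb H$. At the remaining ones, $m$ is a real function with positive derivative, after a rotation if necessary. This property persists, so the perturbed eigenline maps a half-disc into $\mathbb H$. On the negative axis, the inequality $\alpha\beta<0$ also persists.

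(b) A simple positive zero of $\Delta^2-4$ persists as a simple real zero $\nu$. Near it, the eigenline is a real holomorphic function of $\xi=\sqrt{\pm(\mu-\nu)}$, with the sign chosen so that $\xi$ is real where $\Delta^2>4$. Its derivative is non-zero, because $\rho-\rho^{-1}$ has a simple zero in $\xi$. So it maps one half of a small $\xi$-disc into $\mathbb H$. That half contains a quadrant corresponding to $\mu\in\mathbb H$.

(c) Near a double positive zero, $B=M^{-1}\partial_\mu M$ is timelike for real $\mu$, and remains so for $\omega$. We have

$$M(\mu+i\eta)=M(\mu)\big(I+i\eta B+O(\eta^2)\big).$$

For small $\eta>0$, either this matrix or its inverse maps $\overline{\mathbb H}$ into $\mathbb H$. So it has a unique fixed point in $\mathbb H$.

All these local eigenlines converge to $m$ on compact subsets of $\mathbb H$ as $\omega\to\omega_0$. They therefore agree on overlaps, and define a Weyl function of Stieltjes type. The momentum remains timelike, so $\omega\in\mathcal S_n$ by Theorem 4.2.

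*Step 3: the differentials are independent.* Along the initial curve, (2.5) reads $\Psi'=A(\mu)\Psi$, with

$$A(\mu)=(\mu-1)(\varphi^2-\mu^{-1}\psi^2).$$

Let $\Psi_j$ be the Weyl solution at $\mu_j$. Its multiplier is $\pm1$, so $\Psi_j^2$ is periodic. By variation of constants, $dF_j$ is a non-zero multiple of

$$\int_0^1\operatorname{tr}\Big(\Psi_j^2\big(\delta(\varphi^2)-\mu_j^{-1}\delta(\psi^2)\big)\Big)\,ds.$$

The differentials of the three closing conditions have the same form, with $\mu_j$ replaced by $1$ and $\Psi_j^2$ by a constant traceless matrix.

Consider a linear relation among all these differentials and their conjugates. It consists of periodic solutions $R_\nu$ of $R_\nu'=[A(\nu),R_\nu]$, where $\nu$ runs over $1$, the $\mu_j$ and the $\bar\mu_j$, and $R_\nu$ is nilpotent for $\nu\ne1$. Since $\delta\varphi$ and $\delta\psi$ are arbitrary, the relation says that

$$\sum_\nu R_\nu\in\mathbb C\,\varphi^2,\qquad\sum_\nu\nu^{-1}R_\nu\in\mathbb C\,\psi^2. \tag{5.2}$$

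Put $K(\mu)=\sum_\nu R_\nu/(\mu-\nu)$. By (5.2),

$$[A(\mu),K]-K'=\Big[\varphi^2,\sum R_\nu\Big]-\mu^{-1}\Big[\psi^2,\sum\nu^{-1}R_\nu\Big]=0 .$$

Since $K$ is periodic in $s$, it commutes with $M$ at $s=0$. So $K=k(\mu)(M-\frac12\Delta)$ with $k$ meromorphic on $\mathbb C^*$, and

$$\det K=k^2\big(1-\Delta^2/4\big).$$

At $\nu\ne1$ the residue of $K$ is nilpotent, so $\det K$ has at most a simple pole. Its order there is even by Lemma 5.3, so it has no pole. The rational function $\det K$ has at most a double pole at $1$, and is $O(\mu^{-2})$ at infinity. Hence $\det K=C/(\mu-1)^2$.

By (5.2), $K(0)$ is nilpotent, so $C=0$. Then $k\equiv0$, and every $R_\nu$ vanishes. Thus $dF$ is surjective on the tangent space of the closed data. ∎

## 6. Stability of the cylinder

Let $k=n\pi/2$ and $\chi=k(x-y)$. The spinors

$$\varphi=\sqrt k\,(\cos\chi,-\sin\chi),\qquad\psi=\sqrt k\,(\sin\chi,\cos\chi)$$

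solve (2.1), with $w^2=q=r=k^2$. The surface is the round cylinder covered $n$ times, so $\mathcal S_n$ is not empty.

For any data in $\mathcal S_n$, introduce

$$\tilde x=c\int\sqrt q\,dx,\qquad\tilde y=c^{-1}\int\sqrt r\,dy,\qquad e^u=w^2/\sqrt{qr}.$$

Choose $c>0$ so that $\tau=\tilde x+\tilde y$ is invariant under the period, and put $\sigma=\tilde x-\tilde y$. The slices $\tau=\text{const}$ are closed curves, and they lie in $D$ for $\tau\ge\tau_0$, where $\tau_0$ is the maximum of $\tau$ on the initial curve. The metric is $-e^ud\tilde x\,d\tilde y$, and the principal curvatures are $2\pm2e^{-u}$. The cylinder corresponds to $u=0$. By (2.2),

$$u_{\tau\tau}-u_{\sigma\sigma}=4\sinh u .$$

**Theorem 6.1.** *For all data in $\mathcal S_n$, the function $u$, and hence the principal curvatures, are bounded on $D$. For each $\varepsilon>0$, the $n$-fold cylinder has a neighbourhood in $\mathcal S_n$ on which*

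$$\sup_{\tau\ge\tau_0}\big(\|u\|_{H^1}+\|u_\tau\|_{L^2}\big)<\varepsilon,$$

*the norms being taken over the slices.*

*Proof.* The energy

$$E=\oint\Big(\tfrac12(u_\tau^2+u_\sigma^2)-4(\cosh u-1)\Big)d\sigma$$

is conserved. The function $N(\tau)=\oint u^2d\sigma$ satisfies

$$N''=\oint\big(4u_\tau^2+8u\sinh u-16(\cosh u-1)\big)\,d\sigma-4E\ \ge\ c_1N^2-4E, \tag{6.1}$$

where $c_1>0$ depends only on the period in $\sigma$. We claim that

$$N\le\max\Big(N(\tau_0),\sqrt{8|E|/c_1}\Big). \tag{6.2}$$

Otherwise, at some time $N$ exceeds this level and $N'>0$. From then on $N''\ge c_1N^2/2$, so $N$ blows up in finite time. This is impossible, because $D=\Pi$ and $w>0$.

For data near the cylinder, $u$ is $C^1$-small on the slice $\tau_0$. So $E$ is small, and by (6.2) so is $\sup N$. As long as $|u|\le1$, we have

$$\oint(u_\tau^2+u_\sigma^2)\,d\sigma\le2E+CN.$$

This keeps $\|u\|_{H^1}$, and hence $\sup|u|$, small. A continuity argument proves the second assertion.

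For the first assertion, integrate (6.1) against a bump function of $\tau$. By (6.2) and conservation of $E$, the density

$$e=\tfrac12(u_\tau^2+u_\sigma^2)+4\cosh u$$

has uniformly bounded integral over slabs of a fixed large height. Each slab therefore contains a segment $\sigma=\text{const}$ on which $\int e\,d\tau$ is uniformly bounded.

We have $e_\sigma=(u_\tau u_\sigma)_\tau$ and $|u_\tau u_\sigma|\le e$. The energy inequality, with $\sigma$ in the role of time, then bounds $\int e\,d\tau$ over the middle part of the slab for every $\sigma$ in a period. This bounds $u$. ∎

Take $n=1$. By Theorem 5.1, an analytic hypersurface of initial data passes through the cylinder. By Theorem 6.1, for data on it near the cylinder, the first and second fundamental forms stay close to those of the cylinder for all future time. By Theorem 3.2, all other nearby data produce a singularity or escape. This answers [19, Question 1] for surfaces in $\mathbb L^3$.
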